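\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\ns}{\nabla^{s}}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[2]{\smallskip\noindent{\it \underline{Step #1}. #2.}}

\begin{document}

\title[Relaxation Time in a Specular Container]{The Sharp Relaxation Time of the Linearized Boltzmann Equation in a Specularly Reflecting Container}
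\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the shape of a specularly reflecting container governs the approach to equilibrium for the linearized Boltzmann equation with hard spheres or cutoff hard potentials. Uniformly in the Knudsen number $\e\in(0,\infty)$ and over domains of given Lipschitz character, the relaxation rate is comparable to an explicit Rayleigh quotient of the billiard flow. For $\e\le1$ and boundaries of local slope less than $\sqrt3$, in particular for $C^1$ boundaries, it is comparable to the best constant in a Korn inequality with a boundary penalty. The Korn constant of Desvillettes and Villani gives the rate in the limit $\e\to0$, but at fixed $\e$ it can overestimate the rate by an arbitrarily large factor. We compute the order of the rate for corrugated cylinders, regular polygons and nearly circular ellipses.
\end{abstract}

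\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Set-up}

\subsection{The Linearized Boltzmann Equation}

Consider a dilute gas in a bounded container $\Omega\subset\R^d$, $d\ge2$. Write its density as $\mu(1+f)$, where $\mu(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. To first order in $f$, the Boltzmann equation with Knudsen number $\e>0$ reads
\begin{equation}\label{eq}
\p_tf+v\cdot\nabla_xf+\frac1\e Lf=0,\qquad f(0)=f_0 .
\end{equation}
The wall is a perfect mirror: if $n$ is the outward unit normal, then
\begin{equation}\label{bc}
f(t,x,v)=f\big(t,x,v-2(v\cdot n)n\big)\qquad\text{for }x\in\p\Omega .
\end{equation}

\subsubsection{Collision Operator}
Let $P$ be the orthogonal projection of $L^2(\mu\dd v)$ onto the span of $1,v_1,\dots,v_d,|v|^2$, and put $f^\perp=f-Pf$. We use only two properties of $L$.

\smallskip
\textbf{(L.1)} $L=\nu-\mathcal K$, where $\nu=\nu(|v|)$ satisfies $c\le\nu\le C(1+|v|)$, and $\mathcal K$ is bounded and self-adjoint on $L^2(\mu\dd v)$.

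\textbf{(L.2)} $LP=0$, and $\int fLf\,\mu\dd v\ge c\int\nu|f^\perp|^2\mu\dd v$.
\smallskip

\noindent They hold for hard spheres and for hard potentials with angular cutoff \cite{CIP,Mouhot}, and for the linearized BGK operator $L=I-P$.

\subsubsection{Domain}
Fix $r_0,M,\Lambda>0$. The class $\mathcal C(r_0,M,\Lambda)$ consists of the connected open sets $\Omega$ of diameter at most $\Lambda$ with the following property. For every $z\in\p\Omega$ there are orthonormal coordinates $(y',y_d)$ centered at $z$ and an $M$-Lipschitz function $\psi$ such that
\[
\Omega\cap B(z,r_0)=\{y_d>\psi(y')\}\cap B(z,r_0).
\]
Convexity is not assumed. Let $\RR$ be the space of rigid fields $R(x)=Wx+b$ with $W^T=-W$. We call $\Omega$ \emph{axisymmetric} if some nonzero $R\in\RR$ satisfies $R\cdot n=0$ a.e.\ on $\p\Omega$.

\subsubsection{Conservation Laws and Relaxation Time}
Let $H=L^2(\Omega\times\R^d;\mu\dd v\dd x)$. The problem \eqref{eq}--\eqref{bc} defines a contraction semigroup $S(t)$ on $H$ (see Section \ref{Sec:Prelim}). Mass and energy are conserved, so we work on the invariant subspace $H_0=\{1,|v|^2\}^\perp$. The \emph{relaxation time} is
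\[
\tau(\Omega,\e):=\inf\Big\{t>0:\ \|S(t)\|_{H_0\to H_0}\le\tfrac12\Big\}.
\]
In an axisymmetric container an angular momentum is conserved as well, and $\tau=\infty$. Our aim is to find the size of $\tau$ in all other containers, especially those close to an axisymmetric one.

\subsection{Definition and Notation}

The constants $c,C>0$, and those implied by $\ls$, $\gs$, $\simeq$ and $O(\cdot)$, depend only on $d$, $r_0$, $M$, $\Lambda$ and $L$. They never depend on $\e$ or on the choice of $\Omega$ in $\mathcal C(r_0,M,\Lambda)$. We set $\e_*:=\min\{\e,1/\e\}$.

\subsubsection{Norms and Projections}
We write $\|\cdot\|$ for the norm of $H$ or of $L^2(\Omega)$, $\|\cdot\|_{\p\Omega}$ for that of $L^2(\p\Omega)$, and $\langle\cdot,\cdot\rangle$ for the inner product of $H$. Also $\|f\|_\pm:=\|\nu^{\pm1/2}f\|$. The even and odd parts of $f$ in $v$ are $f_e$ and $f_o$. For a vector field $u$ on $\Omega$, $\ns u$ is the symmetric part of $\nabla u$, and
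\[
\hat u(x,v):=u(x)\cdot v,\qquad\text{so that}\quad\|\hat u\|=\|u\| .
\]
The orthogonal projection of $H$ onto $\{\hat R:R\in\RR\}$ is denoted by $\Pi$.

\subsubsection{The Billiard Form}
Let $\Sigma=\Omega\times\mathbb S^{d-1}$ carry the measure $\dd x\dd\omega$, where $\dd\omega$ has total mass one. Let $\Phi_t(x,\omega)=(X_t,V_t)$ be the unit-speed billiard flow on $\Sigma$. For $u\in L^2(\Omega;\R^d)$ define
\begin{equation}\label{beta}
\begin{gathered}
G_u(t):=\int_\Sigma\big|u(X_t)\cdot V_t-u(x)\cdot\omega\big|^2\dd x\dd\omega,\\
\BB_\e(u):=\frac1{\e^2}\int_0^\e G_u(t)\dd t,\qquad
\beta_\e(\Omega):=\inf_{u\neq0}\frac{\BB_\e(u)}{\|u\|^2}.
\end{gathered}
\end{equation}

\subsubsection{Geometric Constants}
With $u$ ranging over nonzero fields in $H^1(\Omega;\R^d)$, define
\begin{gather*}
\kappa_\e(\Omega):=\inf_{u}\frac{\e\|\ns u\|^2+\|u\cdot n\|_{\p\Omega}^2}{\|u\|^2},\\
K(\Omega):=\inf_{u\cdot n=0}\frac{\|\ns u\|^2}{\|\nabla u\|^2},\qquad
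\mathcal A(\Omega):=\min_{R\in\RR\setminus\{0\}}\frac{\|R\cdot n\|^2_{\p\Omega}}{\|R\|^2}.
\end{gather*}
The number $K(\Omega)$ is the Korn constant of Desvillettes and Villani \cite{DV02}.

\section{Main Results and Ideas}

\subsection{Background and Motivation}

The question of how the shape of a specular container affects the speed of relaxation goes back to Grad \cite{Grad}. In the entropy method of Desvillettes and Villani \cite{DV05}, the lack of axisymmetry enters through $K(\Omega)$. In \cite{DV02} they bounded $K(\Omega)$ from below in terms of a quantity which they named Grad's number, and they proposed these constants as measures of the departure from axisymmetry. Figalli \cite{Figalli} gave a geometric lower bound for Grad's number. Bauer and Pauly \cite{BP} then showed that neither constant degenerates along convex polyhedra converging to an axisymmetric domain. This leaves open whether the gas itself slows down in such containers and, more generally, which geometric quantity gives the true rate.

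Near equilibrium, exponential decay under specular reflection was proved by compactness arguments by Guo \cite{Guo} and by Kim and Lee \cite{KL}. Constructive $L^2$ estimates in smooth domains are due to Bernou, Carrapatoso, Mischler and Tristani \cite{BCMT}; see also Chen and Kim \cite{CK}. In our notation, \cite{BCMT} gives $1/\tau\ge c(\Omega)\,\e$ for $\e\le1$ in a non-axisymmetric domain, where $c(\Omega)$ involves Korn and elliptic regularity constants. These are one-sided bounds for a fixed domain.

Two-sided estimates are known in other settings. Eberle and L\"orler \cite{EL} characterize relaxation times of non-reversible Markov processes by singular value gaps and evaluate them for several models. Du, Feng and Zhu \cite{DFZ} obtain sharp rates for specularly reflected Langevin dynamics. That dynamics does not conserve momentum, so axisymmetry plays no role. For a Boltzmann gas in a slightly anisotropic harmonic trap, the decay of angular momentum was computed by a moment approximation in \cite{GO}. To our knowledge, no estimate for \eqref{eq}--\eqref{bc} was known to be sharp in its dependence on the container.

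\subsection{Statement of the Main Theorems}

\begin{theorem}[Main Theorem]\label{Thm:main}
Assume {\rm(L.1)--(L.2)}. Let $\Omega\in\mathcal C(r_0,M,\Lambda)$ and $\e>0$.
\begin{itemize}
\item {\rm(Relaxation time).} We have
\begin{equation}\label{main1}
\frac1{\tau(\Omega,\e)}\simeq\beta_\e(\Omega),\qquad\|S(t)\|_{H_0\to H_0}\le2e^{-c\beta_\e t}.
\end{equation}
Moreover, $\beta_\e(\Omega)=0$ if and only if $\Omega$ is axisymmetric.
\item {\rm(Slow eigenvalue).} There is a constant $c_*>0$ such that, if $0<\beta_\e\le c_*\e_*$, the generator of $S(t)$ on $H_0$ has an eigenvalue $z\in\mathbb C$ with $-\operatorname{Re}z\simeq|z|\simeq\beta_\e$. In this case the spectral gap is also comparable to $\beta_\e$.
\item {\rm(Rarefied regime).} If $\e\ge1$, then
\begin{equation}\label{main2}
\beta_\e(\Omega)\simeq\min_{R\in\RR\setminus\{0\}}\frac{\BB_\e(R)}{\|R\|^2}.
\end{equation}
\item {\rm(Collisional regime).} If $\e\le1$, then $\beta_\e\ls\kappa_\e$. If in addition $M<\sqrt3$, then
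\begin{equation}\label{main3}
\frac1{\tau(\Omega,\e)}\simeq\kappa_\e(\Omega).
\end{equation}
\end{itemize}
\end{theorem}

\begin{corollary}[Role of Korn's Constant]\label{Cor:korn}
Let $M<\sqrt3$. Then
\[
\frac1{\tau(\Omega,1)}\simeq\mathcal A(\Omega),\qquad
\e\mathcal A(\Omega)\ls\frac1{\tau(\Omega,\e)}\ls\min\{\mathcal A(\Omega),\e K(\Omega)\}\quad\text{for }\e\le1 .
\]
As $\e\to0$, the lower and upper limits of $1/(\e\tau(\Omega,\e))$ are both comparable to $K(\Omega)$.
\end{corollary}

\begin{theorem}[Model Containers]\label{Thm:examples}
There is $\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$, with constants depending only on $L$.
\begin{itemize}
\item {\rm(Corrugated cylinders).} For an integer $m\ge2$, let $\Omega$ be the planar domain $\{r<1+\frac\delta m\cos m\theta\}$, or its product with $(0,1)$ in $\R^3$. Then for $\e\le1$,
\[
\frac1{\tau(\Omega,\e)}\simeq\min\{\e,\ \e m\delta^2,\ \delta^2\},\qquad\text{while}\quad K(\Omega)\simeq\min\{1,m\delta^2\}.
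\]
\item {\rm(Polygons).} If $\Omega$ is the regular $m$-gon inscribed in the unit circle, $m\ge4$, then $\tau(\Omega,1)\simeq m^2$.
\item {\rm(Ellipses).} If $\Omega=\{x_1^2/(1+\delta)+x_2^2<1\}$, then both $1/\tau(\Omega,\e)$ and the spectral gap are comparable to
\[
\e\delta^2\quad\text{for }\e\le1,\qquad\delta^2\quad\text{for }1\le\e\le\delta^{-1/2},\qquad\delta^{3/2}/\e\quad\text{for }\e\ge\delta^{-1/2}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
(1) For $m\ge\delta^{-2}$, the corrugated discs are analytic and $\delta$-close to the disc in $C^1$, with $K\simeq1$ and $\tau(\Omega,1)\simeq\delta^{-2}$. So $\tau$ admits no upper bound in terms of $K$ and the Lipschitz character. For $m\le c/\delta$ they are uniformly convex with bounded curvature, and $K\tau(\Omega,1)\simeq m$ is still unbounded. The polygons show that the gas does slow down in the situation of \cite{BP}.

(2) The three regimes of the ellipse resemble the collisional, plateau and banana regimes of neoclassical plasma transport \cite{HS}.

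(3) The condition $M<\sqrt3$ holds, for small $r_0$, for every bounded $C^1$ domain, and for rectangular boxes and circular cylinders in $\R^3$. We do not know whether it is needed in \eqref{main3}. We do not treat the nonlinear equation or operators without angular cutoff.
\end{remark}

\subsection{Key Proposition}

The first two assertions of Theorem \ref{Thm:main} rest on the following estimates.

\begin{proposition}\label{Prop:key}
For all $f_0\in H_0$, the solution $f(t)=S(t)f_0$ satisfies
\begin{align}
\e_*\int_0^\infty\|(I-\Pi)f(t)\|^2\dd t&\ls\|f_0\|^2,\label{key1}\\
\beta_\e\int_0^{t_1}\|f(t)\|^2\dd t&\ls\|f_0\|^2\qquad\text{for all }t_1>0.\label{key2}
\end{align}
Conversely, for every $\bar\beta>\beta_\e$ there is $\varphi\in H_0$ with $\|\varphi\|=1$ such that
\begin{equation}\label{key3}
|\langle S(t)f_0-f_0,\varphi\rangle|\ls(\bar\beta t)^{1/2}\|f_0\|\qquad\text{for all }f_0\in H_0,\ t\ge0 .
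\end{equation}
\end{proposition}

\subsection{Overview and Idea of the Proof}

\begin{itemize}
\item \emph{Reduction to rigid motions.} On each unit time interval, the dissipation controls $f$ up to a rigid motion, with no constant that degenerates near axisymmetry. The use of a space-time inequality in negative norms follows \cite{AAMN}, and the transport of information along trajectories is in the spirit of \cite{DHHM}. The classification of Maxwellian solutions of free transport is classical \cite{Desv,Guo}.
\item \emph{Time reversal.} Let $U(t)$ be the billiard group. The operator $U(s)-U(-s)$ maps odd functions of $v$ to even ones, which are already controlled. This bounds $\BB_\e$ of the momentum by the dissipation.
\item \emph{Slow observables.} We average a near-minimizer of $\BB_\e$ along the billiard flow for one mean free time. We then remove its mass and heat sources by solving two divergence equations.
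\item \emph{The boundary term.} Changes of $u\cdot V$ at successive reflections might cancel. To exclude this, we follow a quadratic quantity weighted by $Z\cdot V$ along trajectories, where $Z$ is transversal to the wall. This weight is familiar from kinetic trace theory \cite{Mischler}. Here the jumps have no sign, but their average over directions is positive when $M<\sqrt3$.
\end{itemize}

\subsection{Organization of the Paper}
Section \ref{Sec:Prelim} collects facts about the domain and the billiard flow. Estimates \eqref{key1} and \eqref{key2} are proved in Section \ref{Sec:Energy}, and \eqref{key3} in Section \ref{Sec:Slow}. Section \ref{Sec:Korn} compares the billiard form with the penalized Korn form. The theorems are proved in Section \ref{Sec:Proofs}.

\section{Preliminaries: The Domain and the Billiard Flow}\label{Sec:Prelim}

\subsection{Lipschitz Domains}
We use three standard properties of $\Omega\in\mathcal C(r_0,M,\Lambda)$.

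\smallskip
\textbf{(D.1)} There is a constant $r_1\in(0,1]$ such that for $0<r\le r_1$, $\Omega$ is a union of open cells $E_k$ of diameter at most $r$ with bounded overlap. Each $E_k$ is star-shaped with respect to every point of a ball $B_k\subset E_k$ of radius $cr$. There is a smooth partition of unity $\{\chi_k\}$ on $\overline\Omega$ with $|\nabla\chi_k|\ls1/r$ and $\Omega\cap\operatorname{supp}\chi_k\subset E_k$. If the supports of $\chi_k$ and $\chi_l$ meet in $\Omega$, then $E_k\cap E_l$ contains a ball of radius $\gs r$.

To see this, take a maximal $\vartheta r$-separated set $\{x_k\}\subset\overline\Omega$, with $\vartheta$ small, and let $\chi_k$ be supported in $B(x_k,2\vartheta r)$. Put $E_k=B(x_k,10\vartheta r)$ if this ball lies in $\Omega$. Otherwise put $E_k=\{|y'|<20\vartheta r,\ \psi(y')<y_d<100(1+M)\vartheta r\}$ in the chart at a nearest boundary point. In both cases $E_k\supset\Omega\cap B(x_k,10\vartheta r)$.

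\smallskip
\textbf{(D.2)} There is a smooth field $Z$ with $|Z|+|\nabla Z|\ls1$ such that, a.e.\ on $\p\Omega$,
\[
Z\cdot n\gs1,\qquad|Z^\top|\le M\,Z\cdot n,\qquad\text{where }Z^\top:=Z-(Z\cdot n)n .
\]
Indeed, $-e_d$ satisfies both inequalities in each chart, and they are preserved by convex combinations.

\smallskip
\textbf{(D.3)} Let $E$ be $\Omega$ or one of the cells. Every $\varrho\in L^2(E)$ of mean zero equals $\dv w$ for some $w\in H_0^1(E;\R^d)$ with $\|\nabla w\|_{L^2(E)}\ls\|\varrho\|_{L^2(E)}$. This is Bogovskii's theorem \cite[Section III.3]{Galdi}. Also, every $u\in H^1(\Omega;\R^d)$ satisfies Korn's second inequality $\min_{R\in\RR}\|u-R\|_{H^1}\ls\|\ns u\|$; see \cite{AD}. These constants, like those of the Poincar\'e and trace inequalities, are uniform over the class.

\subsection{The Billiard Flow}
Let $\Gamma=\{(x,\omega)\in\p\Omega\times\mathbb S^{d-1}:\omega\cdot n>0\}$, with the finite measure $\dd\gamma=(\omega\cdot n)\dd S\dd\omega$. Fix $\omega$ and apply the area formula to the projection of $\p\Omega$ onto $\omega^\perp$. It shows that almost every line of direction $\omega$ meets $\p\Omega$ in finitely many points, and that at each of them $n$ exists and $\omega\cdot n\neq0$. It also shows that $\dd x\dd\omega=\dd\gamma\dd t$ along chords, and that the map from one impact to the next is a $\gamma$-preserving bijection of $\Gamma$ modulo null sets. By Poincar\'e recurrence, the chord lengths along almost every orbit have infinite sum in both time directions.

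Thus $\Phi_t$ is well defined as the suspension of this map. It preserves $\dd x\dd\omega$, and almost every trajectory has finitely many impacts in bounded time. Denote the impact times by $t_k$ and the states just before impact by $(x_k,\omega_k)\in\Gamma$. The suspension structure gives Santal\'o's formula
\begin{equation}\label{santalo}
\int_\Sigma\sum_{0<t_k\le t}F(x_k,\omega_k)\dd x\dd\omega=t\int_\Gamma F\dd\gamma,\qquad F\in L^1(\Gamma,\gamma).
\end{equation}
For a field $u$ that is smooth on $\overline\Omega$, writing $n_k=n(x_k)$, we have
\begin{equation}\label{path}
u(X_t)\cdot V_t-u(x)\cdot\omega=\int_0^t\ns u(X_s):V_s\otimes V_s\dd s-2\sum_{0<t_k\le t}(u(x_k)\cdot n_k)(\omega_k\cdot n_k).
\end{equation}
Taking $u=Z$ yields
\begin{equation}\label{impulse}
\sum_{0<t_k\le t}\omega_k\cdot n_k\ls1+t .
\end{equation}

Extend $\Phi_t$ to all speeds by rescaling time, and set $U(t)f=f\circ\Phi_{-t}$. This is a unitary group on $H$, which we write as $e^{-tT}$ with $T$ skew-adjoint. It commutes with functions of $|v|$, so it preserves $\|\cdot\|_\pm$. If $Jf(x,v)=f(x,-v)$, reversibility of the flow gives
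\begin{equation}\label{reverse}
JU(t)=U(-t)J .
\end{equation}
Let $q$ be a polynomial. The domain $\mathrm D(T)$ contains $\chi(x)q(|v|^2)$ for $\chi$ smooth on $\overline\Omega$, and $w(x)q(v)$ for $w\in C_c^\infty(\Omega)$, because these functions do not jump at impacts. By closedness we may take $w\in H^1_0(\Omega)$. On all these functions $T=v\cdot\nabla_x$.

\begin{lemma}[Properties of the Billiard Form]\label{Lem:G}
Let $G_u^*(t)=\sup_{|s|\le t}G_u(s)$. Then
\begin{gather}
\e\BB_\e(u)\le G_u^*(\e)\le6\e\BB_\e(u),\label{G1}\\
\sup_{|t|\le2\e}\|U(t)\hat u-\hat u\|_+^2\ls\e\BB_\e(u)\ls\frac1\e\int_0^\e\|U(2s)\hat u-\hat u\|_-^2\dd s .\label{G2}
\end{gather}
Moreover, $\BB_\e(u)\le4\|u\|^2/\e$ and $\beta_\e\ls\e_*$.
\end{lemma}

\begin{proof}
Since $\Phi_t$ preserves measure, $G_u^{1/2}$ is even and subadditive. For $0\le t\le\e$, average $G_u(t)\le2G_u(s)+2G_u(t-s)$ over $s\in(0,\e)$. This gives the second inequality in \eqref{G1}, and the first is trivial. In polar coordinates,
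\[
\|U(t)\hat u-\hat u\|_\pm^2=\int_{\R^d}|v|^2\nu^{\pm1}G_u(|v|t)\,\mu\dd v .
\]
For the first inequality in \eqref{G2}, use $G_u(|v|t)\le(1+2|v|)^2G_u^*(\e)$. For the second, keep only $1\le|v|\le2$. Finally $G_u\le4\|u\|^2$ for every $u$, and $G_u(t)\le t^2\|\nabla u\|^2$ for $u\in C_c^\infty$ by \eqref{path}. Choosing $u$ supported in a ball of radius $\simeq1$ gives $\beta_\e\ls\e_*$.
\end{proof}

\subsection{The Semigroup}
The operator $-T-\nu/\e$ on $\mathrm D(T)\cap\mathrm D(\nu)$ generates $e^{-t\nu/\e}U(t)$. Its bounded perturbation $-T-L/\e$ generates $S(t)$, which is the meaning we give to \eqref{eq}--\eqref{bc}. By density, it suffices to prove Proposition \ref{Prop:key} for $f_0$ in this domain. Put
\[
g:=-\frac1\e Lf,\qquad D(t):=\frac1\e\langle Lf,f\rangle,
\]
so that $\p_tf+Tf=g$ and $Pg=0$. The energy identity and (L.1)--(L.2) give
\begin{equation}\label{energy}
2\int_0^\infty D\dd t\le\|f_0\|^2,\qquad\|f^\perp\|_+^2\ls\e D,\qquad\|g\|_-^2\ls\frac1{\e^2}\|f^\perp\|_+^2\ls\frac D\e .
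\end{equation}

\section{Energy Estimates: Upper Bound for the Relaxation Time}\label{Sec:Energy}

\subsection{Macroscopic Estimate Modulo Rigid Motions}

\begin{lemma}\label{Lem:macro}
Let $f_0\in H_0$. For every interval $\mathcal I\subset[0,\infty)$ of length one, there is a time-independent $R\in\RR$ such that
\begin{equation}\label{macro}
\int_{\mathcal I}\|f(t)-\hat R\|^2\dd t\ls\frac1{\e_*}\int_{\mathcal I}D\dd t .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\mathcal I=(0,1)$. Let $\NN^2=\int_0^1(\|f^\perp\|^2+\|g\|_-^2)\dd t$. By \eqref{energy}, it is enough to bound the left side of \eqref{macro} by $C\NN^2$. We use the cells of (D.1) with $r=r_1$, and place the origin at the center of the first ball $B_1$.

\step1{Interior Estimate}
Let $Q=(0,1)\times B_1$ and $Pf=a+b\cdot v+c|v|^2$. Then
\[
\EE_0+\EE_1\cdot v+\EE_2:v\otimes v+|v|^2\,\EE_3\cdot v=g-(\p_t+v\cdot\nabla_x)f^\perp,
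\]
where
\[
\EE_0=\p_ta,\qquad\EE_1=\p_tb+\nabla a,\qquad\EE_2=\ns b+(\p_tc)I,\qquad\EE_3=\nabla c .
\]
Taking velocity moments gives $\|\EE_j\|_{H^{-1}(Q)}\ls\NN$. The identities
\begin{gather*}
\p_i\p_jb_k=\p_i(\ns b)_{jk}+\p_j(\ns b)_{ik}-\p_k(\ns b)_{ij},\\
\p_i\ns b=\p_i\EE_2-\p_t(\EE_3)_i\,I,\qquad\p_t^2b=\p_t\EE_1-\nabla\EE_0
\end{gather*}
show that $\nabla_x^2b$ and $\p_t^2b$ are $O(\NN)$ in $H^{-2}(Q)$. Every third derivative contains two space derivatives or two time derivatives. Hence $\nabla_{t,x}^3b=O(\NN)$ in $H^{-3}(Q)$. The same follows for $a$ and $c$, since their first derivatives are combinations of the $\EE_j$ and of $\nabla_{t,x}b$.

On the fixed cylinder $Q$, the inequality of Ne\v cas \cite{Necas} states that every $h\in L^2(Q)$ is within $C\|\nabla^3_{t,x}h\|_{H^{-3}(Q)}$ of a polynomial of degree at most two, in the $L^2(Q)$ norm. So $(a,b,c)$ is within $O(\NN)$ of a triple of such polynomials, and the expressions $\EE_j$ formed with this triple are $O(\NN)$. By finite dimensionality, the triple is within $O(\NN)$ of one for which all $\EE_j$ vanish.

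If all $\EE_j$ vanish, then $a=a(x)$, $c=c(t)$ and $b=-c'(t)x+W(t)x+b_0(t)$ with $W$ skew-symmetric. Since $\p_tb=-\nabla a$ is a time-independent gradient, $W'=0$, $c'''=0$ and $b_0''=0$. The corresponding function $a+b\cdot v+c|v|^2$ therefore has the form
\[
\MM=\alpha+c_0|v|^2+R(x)\cdot v+w\cdot(x-tv)+c_1(x-tv)\cdot v+c_2|x-tv|^2,
\]
with $R\in\RR$, $w\in\R^d$ and $\alpha,c_j\in\R$. Set $h=f-\MM$ and $[h]_E^2=\int_0^1\int_E\int h^2\mu\dd v\dd x\dd t$. We have shown that $[h]_{B_1}\ls\NN$ for some such $\MM$.

\step2{Propagation Along Free Flights}
Let $E\subset\Omega$, and let $B$ be a ball of radius $\gs1$ such that every segment from $E$ to $B$ lies in $\Omega$. We claim that
\begin{equation}\label{propagate}
[h]_E\ls[h]_B+\NN .
\end{equation}
For $(t,x)\in(0,1)\times E$, put $s=\frac12$ if $t<\frac12$ and $s=-\frac12$ otherwise. The ball $\mathcal V=(B-x)/s$ has radius $\gs1$ and lies in $\{|v|\le2\Lambda\}$. On the range of $P$, the norms of $L^2(\mathcal V)$ and $L^2(\mu\dd v)$ are equivalent, uniformly over such balls. Since $h^\perp=f^\perp$, we get
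\[
\int h^2\mu\dd v\ls\int_{\mathcal V}h^2\dd v+\int|f^\perp|^2\mu\dd v .
\]
For $v\in\mathcal V$ the flight from $x$ to $x+sv$ has no impact, and $\MM$ is constant along it. Thus
\[
h(t,x,v)=h(t+s,x+sv,v)-\int_0^sg(t+s',x+s'v,v)\dd s' .
\]
Squaring, integrating, and translating $(t,x)$ at fixed $v$ proves \eqref{propagate}.

By \eqref{propagate}, the bound $O(\NN)$ passes from $B_k$ to $E_k$. It also passes from a ball in $E_k\cap E_l$ to $B_l$. Since $\Omega$ is connected and there are $O(1)$ cells, we obtain $[h]_\Omega\ls\NN$.

\step3{Conservation Laws}
We have $\langle f,|v|^2-d\rangle=0$ and $\langle\MM,|v|^2-d\rangle=2d|\Omega|(c_0-c_1t+c_2t^2)$. Hence $c_0,c_1,c_2=O(\NN)$, and we may delete these terms from $\MM$.

Next, $x_j\in\mathrm D(T)$ gives $\frac{\mathrm d}{\mathrm dt}\langle f,x_j\rangle=\langle f,v_j\rangle$. Fix $\zeta\in C_c^\infty(0,1)$ with $\int\zeta=0$ and $\int t\zeta=1$. The functional
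\[
h\mapsto\int_0^1\big(\zeta'\langle h,x_j\rangle+\zeta\langle h,v_j\rangle\big)\dd t
\]
vanishes on $f$ and equals $-|\Omega|w_j$ on $\MM$. So $w=O(\NN)$. Finally, $\langle f,1\rangle=0$ gives $\alpha=O(\NN)$. Only the term $\hat R$ remains.
\end{proof}

Summing \eqref{macro} over consecutive intervals proves \eqref{key1}. Since $\Pi f$ is odd in $v$, we also obtain
\begin{equation}\label{even}
\int_0^\infty\|f_e\|^2\dd t\ls\frac1{\e_*}\|f_0\|^2 .
\end{equation}

\subsection{Control of the Momentum}

\begin{proof}[Proof of \eqref{key2}]
Let $\|f_0\|=1$. The average $\bar f(t)=\int_t^{t+1}f(t')\dd t'$ is again a solution, with datum in $H_0$ of norm at most one. So \eqref{energy} and \eqref{even} apply to it. Let $u(t)=\int v\bar f\mu\dd v$. Then $\bar f_o-\hat u$ is the odd part of $\bar f^\perp$, and
\begin{equation}\label{odd}
\int_0^\infty\|\bar f_o-\hat u\|^2\dd t\ls\e .
\end{equation}

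Fix $0<s\le\e$. For $t\ge\e$, Duhamel's formula gives
\[
\bar f(t\pm s)=U(\pm s)\bar f(t)+\rho_\pm(t),\qquad\|\rho_\pm(t)\|_-\le\int_{t-\e}^{t+\e}\|\e^{-1}L\bar f(t')\|_-\dd t' .
\]
By \eqref{energy}, $\int_\e^\infty\|\rho_\pm\|_-^2\dd t\ls\e$. By \eqref{reverse}, $U(s)-U(-s)$ exchanges even and odd functions. Subtracting the two formulas and taking even parts, we find
\begin{equation}\label{parity}
\big(U(s)-U(-s)\big)\bar f_o(t)=\bar f_e(t+s)-\bar f_e(t-s)-(\rho_+-\rho_-)_e .
\end{equation}
If $\e\le1$, we estimate the difference of $\bar f_e$ using $\p_t\bar f_e(t)=f_e(t+1)-f_e(t)$. If $\e\ge1$, we use the triangle inequality. In both cases \eqref{even} yields
\[
\int_\e^\infty\|\bar f_e(t+s)-\bar f_e(t-s)\|^2\dd t\ls\frac{\min\{\e,1\}^2}{\e_*}=\e .
\]
Combining this with \eqref{odd} and \eqref{parity}, and applying the isometry $U(s)$, we get
\[
\int_\e^\infty\|U(2s)\hat u(t)-\hat u(t)\|_-^2\dd t\ls\e .
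\]
We average over $s\in(0,\e)$ and use \eqref{G2}. The result is
\begin{equation}\label{mom}
\beta_\e\int_\e^\infty\|u(t)\|^2\dd t\le\int_\e^\infty\BB_\e(u(t))\dd t\ls1 .
\end{equation}

Now let $R$ be given by Lemma \ref{Lem:macro} on $(t,t+1)$. Since
\[
\|u(t)-R\|^2\le\|\bar f(t)-\hat R\|^2\le\int_t^{t+1}\|f-\hat R\|^2\dd t',
\]
we have
\[
\int_t^{t+1}\|f\|^2\dd t'\ls\|u(t)\|^2+\frac1{\e_*}\int_t^{t+1}D\dd t' .
\]
Multiply by $\beta_\e$, integrate over $t\ge\e$, and use \eqref{mom} and $\beta_\e\ls\e_*$. This controls the times beyond $1+\e$. The initial interval contributes at most $\beta_\e(1+\e)\ls1$.
\end{proof}

\section{Slow Observables: Lower Bound for the Relaxation Time}\label{Sec:Slow}

\begin{proof}[Proof of \eqref{key3}]
\step1{Reduction}
Call $\varphi\in H_0\cap\mathrm D(T)$ \emph{admissible} if either $PT\varphi=0$, or $\e\ge1$ and $T\varphi$ is even in $v$. Put
\[
\mathcal Q(\varphi):=\e\|T\varphi\|^2+\frac1\e\|\varphi^\perp\|_+^2 .
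\]
For any solution,
\[
\frac{\mathrm d}{\mathrm dt}\langle f,\varphi\rangle=\langle f,T\varphi\rangle+\langle g,\varphi^\perp\rangle .
\]
In the first term on the right we may replace $f$ by $f^\perp$ or by $f_e$, according to the two cases. By \eqref{energy} or \eqref{even}, the squared norm of this replacement has time integral $\ls\e\|f_0\|^2$. Also $\int_0^\infty\|g\|_-^2\ls\|f_0\|^2/\e$. The Cauchy--Schwarz inequality gives
\[
|\langle f(t)-f_0,\varphi\rangle|\ls\big(t\mathcal Q(\varphi)\big)^{1/2}\|f_0\| .
\]
So it suffices to find an admissible $\varphi\ne0$ with $\mathcal Q(\varphi)\ls\bar\beta\|\varphi\|^2$.

Let $\eta_0>0$ be a small constant, fixed below. Suppose first that $\bar\beta\ge\eta_0\e_*$. If $\e\ge1$, take a fixed nonzero polynomial in $|v|^2$ orthogonal to $1$ and $|v|^2$. If $\e<1$, take $\varphi=\hat u$, where $u$ is a fixed smooth divergence-free field supported in a ball of radius $\simeq1$ in $\Omega$. In both cases $PT\varphi=0$ and $\mathcal Q(\varphi)\ls\e_*\|\varphi\|^2$. From now on we assume $\bar\beta<\eta_0\e_*$.

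\step2{Averaging Along the Flow}
Choose $u$ with $\|u\|=1$ and $\BB_\e(u)\le\bar\beta$, and set
\[
\varphi_0=\frac1{2\e}\int_{-\e}^\e U(s)\hat u\dd s,\qquad\text{so that}\quad T\varphi_0=\frac{U(-\e)\hat u-U(\e)\hat u}{2\e}.
\]
By \eqref{reverse}, $\varphi_0$ is odd, hence in $H_0$, and $T\varphi_0$ is even. By \eqref{G2},
\begin{equation}\label{phi0}
\|\varphi_0-\hat u\|_+^2\ls\e\bar\beta\le\eta_0,\qquad\|T\varphi_0\|^2\ls\bar\beta/\e .
\end{equation}
Since $\hat u^\perp=0$, we get $\mathcal Q(\varphi_0)\ls\bar\beta$. Also $\|\varphi_0\|\ge\frac34$ if $\eta_0$ is small. For $\e\ge1$ we take $\varphi=\varphi_0$.

\step3{Removing the Mass and Heat Sources}
Let $\e<1$ and $\mathsf e(v)=|v|^2-d-2$. Then
\begin{equation}\label{moments}
\int v_iv_j\,\mathsf e\,\mu\dd v=0,\qquad\int v_iv_j\,\mathsf e^2\mu\dd v=2(d+2)\delta_{ij}.
\end{equation}
Define
\[
\varrho_1=\int T\varphi_0\,\mu\dd v,\qquad\varrho_2=\int\mathsf e\,T\varphi_0\,\mu\dd v,\qquad q=\int v\,\mathsf e\,\varphi_0\,\mu\dd v .
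\]
By \eqref{moments}, $\hat u$ does not contribute to $q$. So \eqref{phi0} gives $\|\varrho_j\|^2\ls\bar\beta/\e$ and $\|q\|^2\ls\e\bar\beta$. Skew-adjointness of $T$, tested against $1$ and $\chi(x)\mathsf e(v)$, gives
\begin{equation}\label{meanzero}
\int_\Omega\varrho_1\dd x=0,\qquad\int_\Omega(\chi\varrho_2+q\cdot\nabla\chi)\dd x=0\quad\text{for all $\chi$ smooth on }\overline\Omega .
\end{equation}

By (D.3) there is $w_1\in H^1_0(\Omega)$ with $\dv w_1=\varrho_1$ and $\|w_1\|_{H^1}^2\ls\bar\beta/\e\le\eta_0$. For $\varrho_2$ we need a better $L^2$ bound, so we use the cells of size $r=r_1\e$. By \eqref{meanzero} and (D.3), there are $w_{2,k}\in H_0^1(E_k)$ with $\dv w_{2,k}=\chi_k\varrho_2+q\cdot\nabla\chi_k$. Their sum $w_2$ satisfies $\dv w_2=\varrho_2$. Bounded overlap and the Poincar\'e inequality on each cell give
\[
\|\nabla w_2\|^2+\e^{-2}\|w_2\|^2\ls\|\varrho_2\|^2+\e^{-2}\|q\|^2\ls\bar\beta/\e .
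\]
Set
\[
\varphi=\varphi_0-w_1\cdot v-\frac{(w_2\cdot v)\,\mathsf e(v)}{2(d+2)} .
\]
This function is odd and lies in $\mathrm D(T)$, and $T\varphi$ is even. By \eqref{moments}, $T\varphi$ is orthogonal in $v$ to $1$ and $\mathsf e$. Hence $PT\varphi=0$. Since $(w_1\cdot v)^\perp=0$, the bounds above give $\mathcal Q(\varphi)\ls\bar\beta$. They also give $\|\varphi\|\ge\frac12$ once $\eta_0$ is small enough.
\end{proof}

\section{The Billiard Form and the Penalized Korn Inequality}\label{Sec:Korn}

In the three lemmas of this section, $0<\e\le1$.

\begin{lemma}[Upper Bound]\label{Lem:upper}
For $u\in H^1(\Omega;\R^d)$, we have $\BB_\e(u)\ls\e\|\ns u\|^2+\|u\cdot n\|_{\p\Omega}^2$.
\end{lemma}

\begin{proof}
By density we may take $u$ smooth. For $t\le1$, the Cauchy--Schwarz inequality and \eqref{impulse} bound the square of the sum in \eqref{path} by $C\sum(u(x_k)\cdot n_k)^2(\omega_k\cdot n_k)$. Then \eqref{santalo} gives $G_u(t)\ls t^2\|\ns u\|^2+t\|u\cdot n\|_{\p\Omega}^2$. Integrate over $t\in(0,\e)$.
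\end{proof}

The next lemma is a nonlocal Korn inequality of the kind used in peridynamics (cf.\ \cite{Mengesha}).

\begin{lemma}[Regularization]\label{Lem:reg}
For $u\in L^2(\Omega;\R^d)$, there is a field $\tilde u$, smooth on $\overline\Omega$, with
\begin{equation}\label{reg}
\|u-\tilde u\|^2+\e^2\|\ns\tilde u\|^2\ls\e\BB_\e(u).
\end{equation}
\end{lemma}

\begin{proof}
Use the cells of size $r=r_1\e$, and put $\mathsf k(x,y)=(u(y)-u(x))\cdot(y-x)$. A segment from $x\in E_k$ to $y=x+t\omega\in B_k$ is a free flight of length $t\le\e$. Polar coordinates and bounded overlap therefore give
\begin{equation}\label{kk}
\sum_k\|\mathsf k\|_{L^2(E_k\times B_k)}^2\ls\int_0^\e t^{d+1}G_u(t)\dd t\le\e^{d+3}\BB_\e(u).
\end{equation}
We claim that there are $R_k\in\RR$ with
\begin{equation}\label{Rk}
\|u-R_k\|_{L^2(E_k)}^2\ls\e^{-d-2}\|\mathsf k\|_{L^2(E_k\times B_k)}^2 .
\end{equation}
After translating and rescaling, $B_k$ is the unit ball and $E_k$ has bounded diameter. Write $\|\mathsf k\|$ for the norm on $E_k\times B_k$. Expanding $\mathsf k$ and using $\int_{B_k}y\dd y=0$, we find
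\[
\int_{B_k}\mathsf k(x,y)\,y\dd y=-\Big(\int_{B_k}y_1^2\dd y\Big)u(x)+\text{an affine function of }x .
\]
So $\|u-A\|_{L^2(E_k)}\ls\|\mathsf k\|$ for an affine field $A$. The function $\mathsf k$ formed with $A$ in place of $u$ is $\ns A:(y-x)\otimes(y-x)$. Since $B_k\subset E_k$, its norm on $B_k\times B_k$ is $O(\|\mathsf k\|)$. Thus $|\ns A|\ls\|\mathsf k\|$, which proves \eqref{Rk}.

Let $\tilde u=\sum_k\chi_kR_k$. Then $\tilde u-u=\sum_k\chi_k(R_k-u)$, and $\ns\tilde u$ is the symmetric part of $\sum_k(R_k-u)\otimes\nabla\chi_k$. Now \eqref{reg} follows from \eqref{kk} and \eqref{Rk}.
\end{proof}

\begin{lemma}[Boundary Estimate]\label{Lem:boundary}
Let $M<\sqrt3$ and $u\in L^2(\Omega;\R^d)$. If $\tilde u$ is smooth on $\overline\Omega$ and satisfies \eqref{reg}, then
\[
\|\tilde u\cdot n\|_{\p\Omega}^2\ls\BB_\e(u).
\]
\end{lemma}

\begin{proof}
On $\Sigma$ define
\[
h=\tilde u(x)\cdot\omega-\frac1\e\int_0^\e\hat u\circ\Phi_s\dd s .
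\]
Along almost every trajectory, the last term is absolutely continuous, also across impacts. Between impacts, the derivative of $h$ along the flow is
\[
\dot h=\ns\tilde u:\omega\otimes\omega-\frac1\e(\hat u\circ\Phi_\e-\hat u).
\]
By \eqref{reg} and \eqref{G1},
\begin{equation}\label{hh}
\|h\|_{L^2(\Sigma)}^2\ls\e\BB_\e(u),\qquad\|\dot h\|_{L^2(\Sigma)}^2\ls\BB_\e(u)/\e .
\end{equation}
Consider $Y(t)=h(X_t,V_t)^2\,Z(X_t)\cdot V_t$. Between impacts, $|\dot Y|\ls|h||\dot h|+h^2$.

At an impact $(x,\omega)\in\Gamma$, put
\[
j=(\tilde u\cdot n)(\omega\cdot n),\qquad z_n=(Z\cdot n)(\omega\cdot n)>0,\qquad z_\top=Z^\top\cdot\omega .
\]
The function $h$ changes from $\bar h+j$ to $\bar h-j$, for some real number $\bar h$. The factor $Z\cdot V$ changes from $z_\top+z_n$ to $z_\top-z_n$. Whatever the value of $\bar h$,
\[
Y(t-)-Y(t+)=2z_n(\bar h^2+j^2)+4z_\top\bar hj\ \ge\ \frac{2j^2}{z_n}(z_n^2-z_\top^2)=:F(x,\omega).
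\]
Explicitly,
\[
F(x,\omega)=\frac{2(\tilde u\cdot n)^2(\omega\cdot n)}{Z\cdot n}\Big[(Z\cdot n)^2(\omega\cdot n)^2-(Z^\top\cdot\omega)^2\Big],
\]
which is a bounded function on $\Gamma$. Summing over impacts gives
\[
\sum_{0<t_k\le1}F(x_k,\omega_k)\le Y(0)-Y(1)+\int_0^1|\dot Y|\dd t .
\]
We integrate over $\Sigma$. The terms $Y(0)$ and $Y(1)$ are integrable and cancel, because the measure is invariant. So \eqref{santalo} and \eqref{hh} give $\int_\Gamma F\dd\gamma\ls\BB_\e(u)$.

On the other hand, $\int\omega_1^4\dd\omega=3\int\omega_1^2\omega_2^2\dd\omega=\frac3{d(d+2)}$. Together with (D.2), this yields
\[
\int_\Gamma F\dd\gamma=\frac1{d(d+2)}\int_{\p\Omega}(\tilde u\cdot n)^2\,\frac{3(Z\cdot n)^2-|Z^\top|^2}{Z\cdot n}\dd S\gs(3-M^2)\|\tilde u\cdot n\|_{\p\Omega}^2 .\qedhere
\]
\end{proof}

For a rigid field, \eqref{reg} holds with $\tilde u=u$. Lemmas \ref{Lem:upper} and \ref{Lem:boundary} then show that, if $M<\sqrt3$,
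\begin{equation}\label{B1R}
\BB_1(R)\simeq\|R\cdot n\|_{\p\Omega}^2\qquad\text{for }R\in\RR .
\end{equation}

\section{Proof of the Main Theorems}\label{Sec:Proofs}

\subsection{General Containers}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
\step1{Relaxation Time}
Since $\|f(t)\|$ is nonincreasing, \eqref{key2} gives $\beta_\e t\|f(t)\|^2\ls\|f_0\|^2$. Hence $\tau\ls1/\beta_\e$, and the semigroup property gives the exponential bound. Taking $f_0=\varphi$ in \eqref{key3} gives $\|S(t)\varphi\|\ge1-C(\bar\beta t)^{1/2}$. So $\tau\gs1/\bar\beta$ for all $\bar\beta>\beta_\e$. This proves \eqref{main1}.

\step2{Collisional Regime}
Lemma \ref{Lem:upper} gives $\beta_\e\ls\kappa_\e$. For the converse, let $M<\sqrt3$ and $\|u\|=1$. If $\BB_\e(u)$ is below a small constant, then $\|\tilde u\|\ge\frac12$, and Lemmas \ref{Lem:reg} and \ref{Lem:boundary} give $\kappa_\e\ls\BB_\e(u)$. Otherwise the same bound follows from $\kappa_\e\ls\e$, which is seen by testing with a compactly supported field. This proves \eqref{main3}.

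\step3{Rigid Fields}
For every $\e>0$ and $u\in L^2$, there is $R\in\RR$ with
\begin{equation}\label{nearrigid}
\|u-R\|^2\ls\BB_\e(u)/\e_* .
\end{equation}
For $\e\le1$ this follows from Lemma \ref{Lem:reg} and (D.3). For $\e\ge1$ it follows from the case $\e=1$, since $\BB_1(u)\le6\e\BB_\e(u)$ by \eqref{G1}.

Let $\e\ge1$, and let $\beta'\le4/\e$ be the right side of \eqref{main2}. Then
\[
\beta'\|u\|^2\ls\BB_\e(R)+\frac1\e\|u-R\|^2\ls\BB_\e(u)+\frac1\e\|u-R\|^2\ls\BB_\e(u).
\]
Since $\beta_\e\le\beta'$, this proves \eqref{main2}.

If $\Omega$ is axisymmetric, then $\beta_\e=0$ by \eqref{path}. Conversely, let $\beta_\e=0$. By \eqref{nearrigid}, a normalized minimizing sequence has a subsequence converging to some $R\in\RR\setminus\{0\}$ with $\BB_\e(R)=0$. By \eqref{G1} and subadditivity, $G_R\equiv0$. The piecewise constant function $R(X_t)\cdot V_t$ then has no jumps on almost every trajectory. By \eqref{santalo}, $R\cdot n=0$ a.e.

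\step4{Slow Eigenvalue}
We work on the complexification of $H_0$. Let $t=\eta/\beta_\e$, with $\eta>0$ to be chosen, and set
\[
\bar S=\frac1t\int_0^tS(s)\dd s,\qquad S_1=(I-\Pi)\bar S .
\]
Then $\|\bar S\|\le1$. By \eqref{key3} with $\bar\beta=2\beta_\e$, and by \eqref{key1},
\begin{equation}\label{Sbar}
\|(I-\bar S)^*\varphi\|\le C\eta^{1/2},\qquad\|S_1\|\le C(\e_*t)^{-1/2}\le C(c_*/\eta)^{1/2}.
\end{equation}
Once $\eta$ is fixed, we choose $c_*$ so that $\|S_1\|\le\frac18$. For $|\xi|\ge\frac14$ we then have
\[
\xi-\bar S=\big(I-A(\xi)\big)(\xi-S_1),\qquad A(\xi):=\Pi\bar S(\xi-S_1)^{-1},\qquad\|A(\xi)\|\le8 .
\]
Let $N=\dim\RR$, and let $\Delta(\xi)$ be the determinant of $I-A(\xi)$ restricted to the range of $\Pi$. It is holomorphic for $|\xi|\ge\frac14$, including at infinity, with $\Delta(\infty)=1$ and $|\Delta|\le9^N$.

Suppose $\Delta$ has no zero there. Harnack's inequality for the nonnegative harmonic function $\log(9^N/|\Delta|)$, in the variable $1/\xi$, gives $|\Delta(1)|\ge9^{-2N/3}$. By Cramer's rule, $I-A(1)$ has an inverse bounded in terms of $N$ only, and so has $I-\bar S$. This contradicts \eqref{Sbar} if $\eta$ is a small enough constant.

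Hence $\ker(\xi-\bar S)$ is nontrivial and finite-dimensional for some $|\xi|\ge\frac14$. This kernel is invariant under $S(s)$, so it contains an eigenvector of the generator. If $z$ is the eigenvalue, then $\operatorname{Re}z\le-c\beta_\e$ by \eqref{main1}, and $\xi=(e^{zt}-1)/(zt)$. Therefore $|z|\le8/t\ls\beta_\e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:korn}]
By \eqref{main3}, it suffices to prove the statements for $\kappa_\e$. Clearly $\e\kappa_1\le\kappa_\e\le\mathcal A\ls1$. Given $u\in H^1$, take $R$ as in (D.3). The trace inequality gives
\[
\mathcal A\|u\|^2\ls\|R\cdot n\|_{\p\Omega}^2+\|u-R\|^2\ls\|u\cdot n\|^2_{\p\Omega}+\|\ns u\|^2 .
\]
Thus $\kappa_1\simeq\mathcal A$.

Let $K'=\inf_{u\cdot n=0}\|\ns u\|^2/\|u\|^2$. Then $\kappa_\e/\e\le K'\ls1$, and $\kappa_\e/\e$ increases as $\e\downarrow0$. Normalized near-minimizers for $\kappa_\e/\e$ are bounded in $H^1$, and their normal traces tend to zero. A weak limit is tangent and has norm one, so $\kappa_\e/\e\to K'$.

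It remains to check that $K'\simeq K$. A tangent field satisfies $\int u=-\int x\dv u$, so $\|u\|\ls\|\nabla u\|$ and $K\ls K'$. If $K'>0$, then (D.3) gives $\|\nabla u\|^2\ls(1+1/K')\|\ns u\|^2$ for tangent $u$, so $K\gs K'$.
\end{proof}

\subsection{Model Containers}

\begin{proof}[Proof of Theorem \ref{Thm:examples}]
For small $\delta_0$, all the containers in a given dimension lie in one class with $M=\frac32$. In the plane we write $x^\perp=(-x_2,x_1)$, so that rigid fields have the form $\alpha x^\perp+b$.

\step1{Corrugated Cylinders}
We begin with the planar domain. With $\rho(\theta)=1+\frac\delta m\cos m\theta$, we have
\[
n\dd S=(\rho\,e_r+\delta\sin(m\theta)\,e_\theta)\dd\theta,\qquad x^\perp\cdot n\dd S=\delta\rho\sin(m\theta)\dd\theta .
\]
Testing with $x^\perp$ gives $\kappa_\e\ls\delta^2$, and we already know that $\kappa_\e\ls\e$. The field
\[
x^\perp+\big(1-m(1-r/\rho)\big)_+\,\rho'(\theta)\,e_r
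\]
is tangent. Its second term is $O(\delta)$, has gradient $O(m\delta)$, and is supported on a set of area $O(1/m)$. Hence $\kappa_\e\ls\e m\delta^2$.

For the lower bound, let $u\in H^1$ and take $R=\alpha x^\perp+b$ as in (D.3). By symmetry $\int_\Omega x\dd x=0$, so $|\Omega|b=\int_\Omega R\dd x=\int_{\p\Omega}x\,(R\cdot n)\dd S$. It follows that $w=u-\alpha x^\perp$ satisfies
\[
\|w\|_{H^1}\ls\|\ns u\|+\|u\cdot n\|_{\p\Omega}.
\]
The radial map from the disc to $\Omega$ is uniformly bi-Lipschitz. So the trace of $w\cdot e_r$, as a function of $\theta$, has $H^{1/2}$ norm $\ls\|w\|_{H^1}$, and its $m$-th Fourier coefficient is $O(m^{-1/2}\|w\|_{H^1})$. Integrating $u\cdot n$ against $\sin m\theta$ therefore gives
\[
\delta|\alpha|\ls\|u\cdot n\|_{\p\Omega}+(m^{-1/2}+\delta)\|w\|_{H^1}.
\]
Consequently
\[
\|u\|^2\ls\delta^{-2}\|u\cdot n\|_{\p\Omega}^2+\Big(1+\frac1{m\delta^2}\Big)\|\ns u\|^2,
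\]
and $\kappa_\e\simeq\min\{\e,\e m\delta^2,\delta^2\}$.

For the cylinder, the upper bound follows by taking horizontal fields independent of $x_3$. For the lower bound, apply the last inequality to $(u_1,u_2)$ on each horizontal slice, and use $\|u_3\|^2\ls\|\p_3u_3\|^2+\|u\cdot n\|_{\p\Omega}^2$. In both dimensions, the formula for $K$ follows by letting $\e\to0$ in Corollary \ref{Cor:korn}.

\step2{Polygons}
On each side, $x^\perp\cdot n$ is the signed distance to the midpoint, and $b\cdot n$ is constant. These two functions are orthogonal, so $\|(\alpha x^\perp+b)\cdot n\|_{\p\Omega}^2\simeq\alpha^2m^{-2}+|b|^2$. Thus $\mathcal A\simeq m^{-2}$, and Corollary \ref{Cor:korn} applies.

\step3{Ellipses: Reduction}
On the ellipse, $|x^\perp\cdot n|\simeq\delta|x_1x_2|$. By central symmetry, $x^\perp\cdot n$ and $b\cdot n$ are orthogonal, so $\mathcal A\simeq\delta^2$. The tangent field $(-(1+\delta)x_2,x_1)$ shows that $K\ls\delta^2$. Corollary \ref{Cor:korn} now settles the case $\e\le1$.

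Let $\e\ge1$ and $G=G_{x^\perp}$. Central symmetry also gives $G_{\alpha x^\perp+b}=\alpha^2G+G_b$. By \eqref{G1} and \eqref{B1R}, $\e\BB_\e(b)\gs|b|^2$. In view of \eqref{main2} and \eqref{G1}, it suffices to prove
\begin{equation}\label{Gstar}
G^*(\e)\simeq\min\{\delta^2\e,\ \delta^{3/2}\}\qquad\text{for }\e\ge1 .
\end{equation}
This will also give $\beta_\e\ls\delta^{3/2}\e_*$ for all $\e>0$, so the claim about the spectral gap follows from Theorem \ref{Thm:main}.

Let $\ell_t=X_t^\perp\cdot V_t$, and let $\vartheta_t\in\R/\pi\mathbb Z$ be the angle between the $x_1$-axis and the line spanned by $V_t$. The product of the angular momenta about the foci $(\pm\sqrt\delta,0)$ is the classical first integral of the elliptic billiard. That is,
\begin{equation}\label{integral}
\ell_t^2-\ell_0^2=\delta\,(\sin^2\vartheta_t-\sin^2\vartheta_0).
\end{equation}

\step4{Ellipses: Upper Bound}
By \eqref{path} and \eqref{impulse}, each jump of $\ell_t$ is $O(\delta)$, and $|\ell_t-\ell_0|\ls\delta\e$ for $t\le\e$. If $|\ell_0|\ge2\sqrt\delta$, then \eqref{integral} gives $|\ell_t|\ge\sqrt\delta$. So $\ell_t$ cannot change sign, and $|\ell_t-\ell_0|\le\delta/|\ell_0|$. If $|\ell_0|\le2\sqrt\delta$, then $|\ell_t-\ell_0|\le5\sqrt\delta$. With $\eta=\min\{\delta\e,\sqrt\delta\}$, we obtain in all cases
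\[
|\ell_t-\ell_0|\ls\min\{\eta,\ \delta/|\ell_0|\}.
\]
The distribution of $\ell_0$ under $\dd x\dd\omega$ has bounded density. Hence
\[
G^*(\e)\ls\int_\R\min\{\eta,\delta/|l|\}^2\dd l=4\eta\delta .
\]

\step5{Ellipses: Lower Bound}
Let $2\sqrt\delta\le\lambda\le\lambda_0$, where $\lambda_0$ is a small absolute constant. The set $\{\lambda\le\ell_0\le2\lambda\}\subset\Sigma$ has measure $\simeq\lambda$. On it, $\lambda/2\le\ell_t\le3\lambda$ for all $t$, by Step 4. Every chord then passes close to the center and has length between $1$ and $3$.

At an impact, $n=x/|x|+O(\delta)$, so $n^\perp\cdot V=\ell/|x|+O(\delta)\simeq\lambda$. The line of motion is mirrored in the normal line. So each impact turns $\vartheta_t$ by an angle $\simeq\lambda$, always in the same direction. Within a time $t_\lambda=C_1/\lambda$, the angle makes two full turns of $\R/\pi\mathbb Z$.

The set where $|\sin^2\vartheta-\sin^2\vartheta_0|\ge\frac14$ contains an arc of length $\pi/3$. Before time $t_\lambda$, the angle $\vartheta_t$ spends a time $\gs1/\lambda$ in this arc. During that time, $|\ell_t-\ell_0|\gs\delta/\lambda$ by \eqref{integral}. Therefore
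\[
G^*(t_\lambda)\ge\frac1{t_\lambda}\int_0^{t_\lambda}G(t)\dd t\gs\lambda\Big(\frac\delta\lambda\Big)^2\simeq\delta^2t_\lambda .
\]
This proves $G^*(t)\gs\delta^2t$ for $C_1/\lambda_0\le t\le C_1/(2\sqrt\delta)$. Finally, $G^*$ is nondecreasing, and $G^*(1)\gs\delta^2$ by \eqref{B1R}. This gives the lower bound in \eqref{Gstar} for all $\e\ge1$.
\end{proof}

\end{document}
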